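\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{{\sf E}}
\newcommand{\Var}{{\sf var}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\Rc}{{\mathcal R}}
\newcommand{\CN}{{\mathcal{CN}}}
\newcommand{\hu}{\underline{h}}
\newcommand{\gu}{\underline{g}}
\newcommand{\Fm}{\underline{F}}
\newcommand{\Sv}{\mathbf{S}}
\newcommand{\Tv}{\mathbf{T}}

\begin{document}

\title{Cognitive Multiple-Access Channels With Confidential Messages and Correlated Fading Unknown to the Encoders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fading cognitive multiple-access channel with confidential messages (CMAC-CM) is considered. Its secrecy capacity region was found by Liu, Liang and Poor under the assumption that both encoders know every fading coefficient. Here the two links of the secondary user also undergo small-scale fading that is unknown to the encoders. The secrecy capacity region is established when this fading is a Rayleigh, integer-order Nakagami or log-normal process with the same law on both links and \emph{arbitrary} correlation in time and frequency. The region has a single-letter form, is achieved by Gaussian superposition coding, and does not depend on the correlation. It contains the region of Liu, Liang and Poor as a special case. The optimal power allocations are also characterized. The converse rests on an extremal inequality for parallel channels with correlated gains, which is proved by following the running minimum of the gains along an Ornstein--Uhlenbeck process. Finally, two limits of the result are identified. For Rayleigh processes, the formula holds for all path losses if and only if the two normalized gain processes have the same law. For general ergodic processes it fails, even with equal laws and Rayleigh marginals.
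\end{abstract}

\section{Introduction}

A wireless terminal that cooperates with another one can usually overhear it as well. Wyner \cite{Wyner} and Csisz\'ar and K\"orner \cite{CK} showed that channel noise can be used to keep a message from such a listener. Liang and Poor \cite{LP} carried this idea to multiple-access channels whose users eavesdrop on each other. In the cognitive version of their model, the CMAC-CM, two users send a common message to a destination. User~1 also sends a message that user~2 must not learn.

Liu, Liang and Poor \cite{LLP} determined the secrecy capacity region of the CMAC-CM for every stationary ergodic fading process, assuming perfect channel state information (CSI) at the encoders. The analogous broadcast problem was solved in \cite{LPS}. With perfect CSI the channel splits into parallel subchannels, one for each fading state, and so the memory of the fading plays no role.

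No such splitting is available when the encoders lack CSI, and much less is known. Farsani \cite{Farsani} gave inner and outer bounds for common and confidential messages under partial CSI, which coincide when the CSI is perfect. Without a common message, Gaussian inputs are optimal for stochastically ordered fading \cite{LinLin,Lin}. The tradeoff between two messages is harder, because it leads to an unequally weighted difference of mutual informations. The same difference governs the fading broadcast channel \cite{TS,TY}. For memoryless fading, Jafarian and Vishwanath \cite{JV} obtained sufficient conditions for Gaussian inputs to maximize it, and Abbe and Zheng \cite{AZ} showed that they need not do so even on degraded channels. For Markov fading, conditions for degradedness are given in \cite{Lin}, but they do not identify the optimal input. We know of no earlier explicit solution for correlated Rayleigh fading.

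In this paper, we determine the secrecy capacity region of the fading CMAC-CM when the encoders know the mean gains but not the small-scale fading. The small-scale fading may have any correlation, such as that of a Gauss--Markov or Jakes model. The region of \cite[Corollary~1]{LLP} is the case in which the unknown component is absent. We also show that the two main assumptions, equality of the two fading laws and their Gaussian origin, cannot be dropped.

The usual single-letter converse is not suited to this problem. Its auxiliary variable contains the fading at other times, and therefore reveals information about the present state to the encoder. We work with the whole block instead. The relation between mutual information and minimum mean-square error (MMSE) \cite{GSV,PV} shows that a certain divergence has a monotone gradient. In one dimension this monotonicity is a form of Costa's inequality \cite{Costa}, which was used in \cite{JV}, and it is close to the single-crossing property of \cite{GWSV}. The new step deals with the correlation. We let the fading vector evolve in an artificial time and integrate the gradient along its coordinatewise running minimum. This reduces the problem to an inequality for a single fading coefficient.

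Section~\ref{sec:par} presents the extremal inequality for parallel channels. Section~\ref{sec:fad} gives the secrecy capacity region and the power allocation, and Section~\ref{sec:lim} examines the assumptions. A numerical example and conclusions follow in Sections~\ref{sec:ex} and~\ref{sec:con}. Logarithms are natural, and products of gain vectors are taken coordinatewise.

\section{Parallel Gaussian Channels With Correlated Fading}\label{sec:par}

\subsection{Channel Model}

Let $X\in\mathbb C^L$ have finite second moments. For a gain vector $d\in[0,\infty)^L$, define
\begin{align}
Y_j(d)=\sqrt{d_j}\,X_j+Z_j,\quad j=1,\dots,L,\qquad I_X(d):=I(X;Y(d)),
\label{eq:par}
\end{align}
where the $Z_j$ are independent $\CN(0,1)$ variables, independent of $X$. The gains will be random and independent of $X$, of the following type.

\begin{definition}\label{def}
A random vector $F=(F_1,\dots,F_L)$ is \emph{Gaussian-driven} if $F\equiv(1,\dots,1)$, or if $F_j=\phi(\xi_j)$ and one of the following holds:
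\begin{itemize}
\item[(a)] $\xi_j=z_j$, where $z$ is a real zero-mean Gaussian vector with covariance $\Sigma$;
\item[(b)] $\xi_j=\|z_j\|$ with $z_j\in\mathbb C^k$, where the $k$ vectors $(z_{1,l},\dots,z_{L,l})$, $l=1,\dots,k$, are independent and $\CN(0,\Sigma)$.
\end{itemize}
Here $\Sigma$ is any covariance matrix with unit diagonal, possibly singular. The function $\phi$ is an increasing bijection onto $(0,\infty)$, from $\mathbb R$ in (a) and from $(0,\infty)$ in (b). In both cases we require that $F_j$ have mean one and a density $p$ such that
\begin{align}
x\,p(x)/\bar P(x)\ \text{ is nondecreasing},\qquad\text{where } \bar P(x):=\Pr(F_j>x).
\label{eq:haz}
\end{align}
\end{definition}

Condition \eqref{eq:haz} holds whenever $\log F_j$ has a log-concave density. Thus (a) includes correlated log-normal fading. With $\phi(\xi)=\xi^2/k$, case (b) is correlated Rayleigh fading for $k=1$ and correlated Nakagami-$k$ fading in general. We write
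\begin{align}
C(x):=\E\log(1+xF_1).
\end{align}

\subsection{Extremal Inequality}

We compare two receivers whose gains are $\alpha F$ and $\beta F$, where $\alpha,\beta\in[0,\infty)^L$ are arbitrary. For $\gamma>1$, let
\begin{align}
f_j(b):=(\gamma-1)C(\alpha_jb)-\gamma C(\beta_jb).
\end{align}

\begin{theorem}\label{thm:ext}
Let $F$ be Gaussian-driven. Suppose that, for each $j$, the numbers $b_j\ge0$ and $\eta_j\ge0$ satisfy $f_j'(b_j)\le\eta_j$, with equality if $b_j>0$. Then, for every $X$,
\begin{align}
(\gamma-1)\E I_X(\alpha F)-\gamma\E I_X(\beta F)-\sum_{j=1}^L\eta_j\Var(X_j)\le\sum_{j=1}^L\left[f_j(b_j)-\eta_jb_j\right].
\label{eq:ext}
\end{align}
Equality holds for independent inputs $X_j\sim\CN(0,b_j)$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:ext}.
\end{IEEEproof}

The right side of \eqref{eq:ext} does not involve $\Sigma$, and no positive dependence among the gains is assumed. Hence neither dependent nor non-Gaussian inputs can profit from the correlation.

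\section{Fading CMAC-CM}\label{sec:fad}

\subsection{Channel Model}

At time $i$, the destination and user~2 receive
\begin{align}
Y_i&=h_{1,i}X_{1,i}+h_{2,i}X_{2,i}+Z_i\notag\\
\text{and}\qquad Y_{2,i}&=g_{1,i}X_{1,i}+g_{2,i}X_{2,i}+Z_{2,i},
\end{align}
where the noises are white, with laws $\CN(0,\nu)$ and $\CN(0,\mu)$. Let $\hu_i=(h_{1,i},h_{2,i})$ and $\gu_i=(g_{1,i},g_{2,i})$, and let $T_i$ be the CSI available to both encoders. The state process $\Sv=\{S_i\}$, with $S_i=(T_i,\hu_i,\gu_i)$, is stationary and ergodic. It is independent of the messages and the noises, and the coefficients have finite second moments. The destination knows $\Sv$.

The messages $W_0$ and $W_1$ are independent and uniform, with rates $R_0$ and $R_1$. User~1 encodes $(W_0,W_1)$ and user~2 encodes $W_0$. Apart from these messages, each encoder uses only $\Tv=\{T_i\}$ and private randomness. The expected powers, averaged over the block, are at most $P_1>0$ and $P_2>0$. A rate pair is achievable if the error probability at the destination vanishes and
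\begin{align}
\frac1n I(W_1;Y_2^n,X_2^n,W_0,\Sv)\to0.
\end{align}
The secrecy capacity region $\Cc_s$ is the closure of the set of achievable pairs. We make two assumptions.
\begin{itemize}
\item[(A1)] Given $\Tv$, the law of $(\hu_i,\gu_i)$ depends only on $T_i$.
\item[(A2)] There are nonnegative functions $\alpha$ and $\beta$ such that, given $\Tv$ and for every $n$,
\begin{align*}
\left(|h_{1,i}|^2/\nu\right)_{i\le n}\stackrel{d}{=}\left(\alpha(T_i)F_i\right)_{i\le n}
\quad\text{and}\quad
\left(|g_{1,i}|^2/\mu\right)_{i\le n}\stackrel{d}{=}\left(\beta(T_i)F_i\right)_{i\le n}
\end{align*}
for one Gaussian-driven vector $F$. The marginal law of $F$ is fixed, while $\Sigma$ may depend on $\Tv$.
\end{itemize}
Assumption (A2) concerns the law of each link separately, so the two links may fade independently. It places no restriction on $h_2$, $g_2$ or the phases. The mean gains $\alpha(T_i)$ and $\beta(T_i)$ may follow any stationary ergodic process, and either one may be the larger at a given time. Parallel subchannels with fading correlated across frequency are covered by listing them in turn and including the subchannel index in $T_i$.

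\subsection{Secrecy Capacity Region}

Let $\Ac:=\{t:\alpha(t)>\beta(t)\}$. A power allocation consists of a $2\times2$ covariance matrix $K(t)$ for the common message and a power $b(t)\ge0$ for the confidential message, with $b(t)=0$ outside $\Ac$. Let $\Pc$ be the set of allocations that satisfy
\begin{align}
\E[K_{11}(T)+b(T)]\le P_1\quad\text{and}\quad\E[K_{22}(T)]\le P_2.
\label{eq:pow}
\end{align}
We omit the argument $T$ below.

\begin{theorem}\label{thm:cap}
Under (A1) and (A2), the secrecy capacity region of the fading CMAC-CM is
\begin{align}
\Cc_s={\rm cl}\bigcup_{(K,b)\in\Pc}
\left\{\begin{array}{l}
(R_0,R_1):\\[2pt]
~~0\le R_0\le\E\log\left(1+\dfrac{\hu K\hu^\dagger}{\nu+b|h_1|^2}\right)\\[8pt]
~~0\le R_1\le\E\left[C(\alpha b)-C(\beta b)\right]
\end{array}\right\}.
\label{eq:cap}
\end{align}
The region is the same whether the encoders learn $\Tv$ causally or in advance.
\end{theorem}
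\begin{IEEEproof}
See Appendix~\ref{app:cap}.
\end{IEEEproof}

Perfect CSI corresponds to $T=(\hu,\gu)$ and $F\equiv(1,\dots,1)$. In that case the largest value of $\hu K\hu^\dagger$ for a given diagonal $(a,p_2)$ of $K$ is $(\sqrt a\,|h_1|+\sqrt{p_2}\,|h_2|)^2$, and \eqref{eq:cap} becomes \cite[Corollary~1]{LLP}. The other extreme is the following.

\begin{corollary}\label{cor:ray}
Suppose that the encoders have no CSI. Let $h_1$ and $g_1$ be zero-mean proper Gaussian processes with the same normalized autocorrelation, and let $h_2$ be independent of $h_1$. If $\alpha=\E|h_1|^2/\nu$ exceeds $\beta=\E|g_1|^2/\mu$, then
\begin{align}
\Cc_s=\bigcup_{0\le b\le P_1}
\left\{\begin{array}{l}
(R_0,R_1):\\[2pt]
~~0\le R_0\le\E\log\left(1+\dfrac{P_1|h_1|^2+P_2|h_2|^2}{\nu}\right)-C(\alpha b)\\[8pt]
~~0\le R_1\le C(\alpha b)-C(\beta b)
\end{array}\right\},
\end{align}
where $C(x)=e^{1/x}\int_{1/x}^\infty u^{-1}e^{-u}\,du$.
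\end{corollary}
\begin{IEEEproof}
The bound on $R_0$ in \eqref{eq:cap} is concave in $K$. It is unchanged when $K_{12}$ changes sign, because $h_1$ is symmetric and independent of $h_2$. Hence $K={\rm diag}(P_1-b,P_2)$ is optimal.
\end{IEEEproof}

\subsection{Optimal Power Allocation}

The boundary of $\Cc_s$ is traced by maximizing $R_0+\gamma R_1$. For $\gamma\le1$ the choice $b=0$ is optimal. For $\gamma>1$ the objective need not be concave in $b$, but its first-order conditions are nevertheless sufficient. Given $\lambda_1,\lambda_2\ge0$, define
\begin{align}
M:={\rm diag}(\lambda_1,\lambda_2)-\E\left[\left.\frac{\hu^\dagger\hu}{\nu+b|h_1|^2+\hu K\hu^\dagger}\,\right|T\right].
\label{eq:M}
\end{align}

\begin{theorem}\label{thm:pow}
Let $\gamma>1$. An allocation in $\Pc$ maximizes $R_0+\gamma R_1$ over $\Cc_s$ if and only if there are $\lambda_1,\lambda_2\ge0$, each equal to zero unless its constraint in \eqref{eq:pow} is tight, such that almost surely
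\begin{gather}
M\succeq0,\qquad MK=0,\label{eq:kkt1}\\
(\gamma-1)\alpha C'(\alpha b)-\gamma\beta C'(\beta b)\le M_{11},\quad\text{with equality if }b>0.\label{eq:kkt2}
\end{gather}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:pow}.
\end{IEEEproof}

If $K$ has full rank in some state, then $M=0$ there. A positive confidential power in that state then solves the scalar equation $(\gamma-1)\alpha C'(\alpha b)=\gamma\beta C'(\beta b)$, which does not involve the power budgets.

\section{Role of the Fading Statistics}\label{sec:lim}

With perfect CSI, the region depends only on the law of the fading at one instant. One might hope that \eqref{eq:cap} is equally general, and holds for all ergodic fading with Rayleigh marginals. This is false in two ways. In this section $T$ is constant, the four coefficient processes are independent, and $h_2$ and $g_2$ are memoryless.

\begin{theorem}\label{thm:same}
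Let $H$ and $H'$ be stationary ergodic proper Gaussian processes with mean zero and variance one, and let $h_1=\sqrt{\nu\alpha}\,H$ and $g_1=\sqrt{\mu\beta}\,H'$. Then \eqref{eq:cap} holds for all $\alpha,\beta>0$ if and only if the processes $\{|H_i|^2\}$ and $\{|H'_i|^2\}$ have the same law.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:same}.
\end{IEEEproof}

Equality of the two laws is not enough when the dependence is not of Gaussian origin.

\begin{theorem}\label{thm:cop}
Fix $\alpha>\beta>0$ and $\gamma>1$. Suppose that, for Rayleigh marginals, the maximum of $R_0+\gamma R_1$ over the right side of \eqref{eq:cap} is attained with $b>0$. Then there is a stationary ergodic process $H$ with $\CN(0,1)$ marginals such that a strictly larger value is achievable when $h_1/\sqrt{\nu\alpha}$ and $g_1/\sqrt{\mu\beta}$ are copies of $H$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:cop}.
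\end{IEEEproof}

\section{Numerical Example}\label{sec:ex}

We take one of the Rayleigh settings of \cite{LLP} and remove the CSI from the encoders. Thus $P_1=P_2=10$, $\nu=\mu=2$, $\E|h_1|^2=2$ and $\E|h_2|^2=\E|g_1|^2=1$. Corollary~\ref{cor:ray} gives the following boundary points, in nats per symbol.
\begin{center}
\begin{tabular}{c|cccc}
$b$ & $0$ & $2$ & $5$ & $10$\\\hline
$R_0$ & $2.54$ & $1.61$ & $1.04$ & $0.52$\\
$R_1$ & $0$ & $0.33$ & $0.45$ & $0.52$
\end{tabular}
\end{center}
These values apply to Gauss--Markov fading with any common coefficient of modulus less than one. They apply equally to Jakes fading with any common positive Doppler spread.

\section{Conclusion}\label{sec:con}

We have extended the secrecy capacity region of the fading CMAC-CM to encoders that do not know the small-scale fading, for Gaussian-driven fading with arbitrary correlation. We have also shown that the formula can fail for unequal fading laws and for general ergodic fading. The region in those cases remains open. So does the case of correlated Rician fading, where a nonzero mean removes the rotational symmetry used in Lemma~\ref{lem:ou}.

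\appendix

\subsection{Proof of Theorem~\ref{thm:ext}}\label{app:ext}

Let $\theta=(\gamma-1)/\gamma$. For each $j$ with $b_j=0$, replace $\beta_j$ by $\min(\beta_j,\theta\alpha_j)$. This replaces $f_j'(0)=(\gamma-1)\alpha_j-\gamma\beta_j$ by its positive part, which is still at most $\eta_j$. Then lower $\eta_j$ to $f_j'(0)$. Neither change decreases the left side of \eqref{eq:ext} or alters the right side. We may therefore assume that
\begin{align}
\eta_j=f_j'(b_j)\ge0\quad\text{for all }j.
\label{eq:wlog}
\end{align}
A subchannel with $\alpha_j=0$ now has $\beta_j=\eta_j=0$ and can be deleted, so we also assume that $\alpha_j>0$.

Put $\sigma_j^2=\Var(X_j)$ and $r_j(x)=x/(1+b_jx)$, and define
\begin{align}
D(d):=\sum_j\left[\log(1+b_jd_j)+(\sigma_j^2-b_j)\,r_j(d_j)\right]-I_X(d).
\end{align}
For centered $X$, this is the divergence of $Y(d)$ from the output produced by independent $\CN(0,b_j)$ inputs. We have
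\begin{align}
f_j'(b_j)=(\gamma-1)\E\, r_j(\alpha_jF_j)-\gamma\E\, r_j(\beta_jF_j).
\label{eq:fprime}
\end{align}
Hence, under \eqref{eq:wlog}, inequality \eqref{eq:ext} is equivalent to
\begin{align}
\E D(\beta F)\le\theta\,\E D(\alpha F).
\label{eq:goal}
\end{align}

\begin{lemma}\label{lem:mono}
We have $D(0)=0$ and $\partial D/\partial d_j=r_j'(d_j)\Gamma_j(d)$, where $\Gamma_j$ is continuous, nonnegative, and nondecreasing in every coordinate of $d$. The partial derivatives of $D$ are bounded.
\end{lemma}
\begin{IEEEproof}
By the I-MMSE relation \cite{GSV,PV}, $I_X$ is continuously differentiable, and
\[
\frac{\partial I_X}{\partial d_j}=m_j(d):=\E\bigl|X_j-\E[X_j|Y(d)]\bigr|^2\le\sigma_j^2.
\]
This gives the boundedness. With $y=1+b_jd_j$, it also gives
\[
\Gamma_j(d)=\sigma_j^2-b_j-\left[y^2m_j(d)-b_jy\right].
\]
Thus $\Gamma_j(0)=0$. Increasing $d_l$ for $l\ne j$ cannot increase $m_j$, and so cannot decrease $\Gamma_j$.

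Increasing $d_j$ by $\delta$ is equivalent to supplying a further observation $\sqrt\delta X_j+Z'$ with independent noise. Let $m$ and $\tilde m$ be the old and new values of $m_j$. Linear estimation of the old error from this observation shows that $\tilde m\le m/(1+\delta m)$. By the Cauchy--Schwarz inequality,
\[
(y+b_j\delta)^2\,\tilde m\le(y+b_j\delta)^2\frac{m}{1+\delta m}\le y^2m+b_j^2\delta.
\]
Subtracting $b_j(y+b_j\delta)$ from both sides shows that the bracket in $\Gamma_j$ does not increase.
\end{IEEEproof}

For the next two lemmas, fix $s\in(0,\infty)^L$ and let $F$ be of type (a) or (b). Define
\[
\rho_j(x):=r_j(s_jx),\qquad
\kappa_j:=\frac{\E[F_j\rho_j'(F_j)]}{\E\,\rho_j(F_j)},\qquad
G_j(y):=\E[\Gamma_j(sF)\,|\,F_j=y].
\]
To specify $G_j(y)$ for every $y>0$, write $z_l=\Sigma_{lj}z_j+\tilde z_l$, where $\tilde z$ is independent of $z_j$. Fix a value of $z_j$ for which $F_j=y$, and average over $\tilde z$. In case (a) this value of $z_j$ is unique. In case (b) the choice does not matter, because the law of $\tilde z$ is unchanged when one unitary map of $\mathbb C^k$ is applied to all the $\tilde z_l$. By Fatou's lemma, $G_j$ is lower semicontinuous.

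\begin{lemma}\label{lem:ou}
For every covariance matrix $\Sigma$ in Definition~\ref{def},
\begin{align}
\E D(sF)\le\sum_j\E\int_0^{F_j}\rho_j'(x)\inf_{x\le y\le F_j}G_j(y)\,dx.
\label{eq:ou}
\end{align}
\end{lemma}
\begin{IEEEproof}
Let $\{z(t)\}_{t\ge0}$ be the stationary Ornstein--Uhlenbeck process with continuous paths for which $z(t)$ has the law of $z$, and the cross-covariance of $z(t)$ and $z(t')$ is $e^{-|t-t'|}$ times the covariance of $z$. Let $F(t)$ be the corresponding gain vector, and define
\[
\Fm_j(t):=\min_{0\le t'\le t}F_j(t'),\qquad\tau_j(x):=\inf\{t:F_j(t)\le x\}.
\]
Each $\Fm_j$ is continuous and nonincreasing. It tends to zero almost surely, since the process is ergodic and $\Pr(F_j<x)>0$ for all $x>0$. We apply the chain rule to $D(s\Fm(t))$, and then substitute $x=\Fm_j(t)$ in the $j$th term. This gives
\begin{align}
D(sF(0))&=-\sum_j\int_0^\infty\Gamma_j\bigl(s\Fm(t)\bigr)\,d\rho_j\bigl(\Fm_j(t)\bigr)\notag\\
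&=\sum_j\int_0^{F_j(0)}\rho_j'(x)\,\Gamma_j\bigl(s\Fm(\tau_j(x))\bigr)\,dx.
\label{eq:chain}
\end{align}
If $x\le y\le F_j(0)$, then $\tau_j(y)\le\tau_j(x)$. Hence $\Fm(\tau_j(x))\le F(\tau_j(y))$ in \emph{every} coordinate, and Lemma~\ref{lem:mono} yields
\begin{align}
\Gamma_j\bigl(s\Fm(\tau_j(x))\bigr)\le\Gamma_j\bigl(sF(\tau_j(y))\bigr).
\label{eq:dom}
\end{align}

Now condition on the entire path $z_j(\cdot)$. This fixes $\tau_j(y)$, and $F_j(\tau_j(y))=y$ by continuity. The residual process $\tilde z_l(t)=z_l(t)-\Sigma_{lj}z_j(t)$ is stationary. It is uncorrelated with $z_j(t')$ for all $t'$, and hence independent of the path $z_j(\cdot)$. The conditional mean of the right side of \eqref{eq:dom} is therefore $G_j(y)$, for every $y\in[x,F_j(0)]$. Taking the infimum over $y$ and then the expectation of \eqref{eq:chain} proves \eqref{eq:ou}.
\end{IEEEproof}

\begin{lemma}\label{lem:int}
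For $0\le x_0<x_1\le\infty$,
\[
\kappa_j\int_{x_0}^{x_1}[\rho_j(x)-\rho_j(x_0)]\,p(x)\,dx\le\int_{x_0}^{x_1}x\rho_j'(x)\,p(x)\,dx.
\]
\end{lemma}
\begin{IEEEproof}
We drop the index $j$ and put $\psi(x)=x\rho'(x)-\kappa[\rho(x)-\rho(x_0)]$. Then $\psi(x_0)\ge0$ and
\[
\psi'(x)=\rho'(x)\left[\frac{1-bsx}{1+bsx}-\kappa\right].
\]
The bracket is nonincreasing. So $\psi$ changes sign at most once on $[x_0,\infty)$, and only from positive to negative. It thus suffices to treat $x_1=\infty$. By Fubini's theorem,
\[
\int_{x_0}^\infty\psi(x)p(x)\,dx=\int_{x_0}^\infty\rho'(x)\bar P(x)\left[\frac{xp(x)}{\bar P(x)}-\kappa\right]dx.
\]
The right side vanishes at $x_0=0$ by the definition of $\kappa$, and its bracket is nondecreasing by \eqref{eq:haz}. It is therefore nonnegative for all $x_0$.
\end{IEEEproof}

We now combine the two lemmas. For $c\ge0$, the set $O_c=\{y>0:G_j(y)>c\}$ is open, and
\[
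\inf_{x\le y\le F_j}G_j(y)\le\int_0^\infty 1\{[x,F_j]\subset O_c\}\,dc.
\]
If $[x,F_j]\subset O_c$, then $x$ and $F_j$ lie in the same component interval of $O_c$. Applying Lemma~\ref{lem:int} to each component gives
\[
\kappa_j\,\E\int_0^{F_j}\rho_j'(x)\,1\{[x,F_j]\subset O_c\}\,dx\le\E\left[F_j\rho_j'(F_j)\,1\{F_j\in O_c\}\right].
\]
We integrate over $c$ and substitute into \eqref{eq:ou} to obtain
\begin{align}
\E D(sF)\le\sum_j\frac1{\kappa_j}\E\left[F_j\rho_j'(F_j)\Gamma_j(sF)\right]
=\sum_j\frac{s_j}{\kappa_j}\,\frac{\partial}{\partial s_j}\E D(sF).
\label{eq:diff}
\end{align}
Differentiation under the expectation is allowed because $D$ has bounded derivatives and $\E F_j=1$. Inequality \eqref{eq:diff} also holds for $F\equiv(1,\dots,1)$. In that case it reads $D(s)\le\sum_jr_j(s_j)\Gamma_j(s)$, which follows directly from Lemma~\ref{lem:mono}.

It remains to integrate \eqref{eq:diff}. The function $e_j(x)=\E\,r_j(xF_j)$ vanishes at zero and has a positive continuous derivative. For $0<u\le1$, define $s_j(u)$ by $e_j(s_j(u))=u\,e_j(\alpha_j)$. At $s=s(u)$ we have $\kappa_j=s_je_j'(s_j)/e_j(s_j)$, and hence $u\,s_j'(u)=s_j/\kappa_j$. For $\Delta(u):=\E D(s(u)F)$, inequality \eqref{eq:diff} thus states that $\Delta(u)\le u\Delta'(u)$. Consequently $\Delta(u)/u$ is nondecreasing.

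By \eqref{eq:wlog} and \eqref{eq:fprime}, $e_j(\beta_j)\le\theta e_j(\alpha_j)$, so that $\beta_j\le s_j(\theta)$. Since $D$ is nondecreasing,
\[
\E D(\beta F)\le\Delta(\theta)\le\theta\Delta(1)=\theta\,\E D(\alpha F).
\]
This is \eqref{eq:goal}. The equality statement follows by direct evaluation.

\subsection{Proof of Theorem~\ref{thm:cap}}\label{app:cap}

We rescale the coefficients so that $\nu=\mu=1$. Let $\Rc$ denote the right side of \eqref{eq:cap}, and let $J={\rm diag}(1,0)$.

\subsubsection*{Achievability}

We use the superposition and binning scheme of \cite{CK,LP}. The following block form is also needed in the later proofs.

\begin{lemma}\label{lem:ach}
Suppose that the state, grouped into blocks of length $N$, is ergodic. Let $Q$, $U$ and $V$ be independent of each other and of the state. Let $X_2^N$ be a function of $(Q,T^N)$, let $X_1^N$ be a function of $(Q,U,V,T^N)$, and suppose that they meet the power constraints. Then $\Cc_s$ contains all nonnegative pairs with
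\begin{align*}
NR_0&\le I(Q;Y^N|S^N),\\
NR_1&\le I(U;Y^N|Q,S^N)-I(U;Y_2^N|Q,S^N).
\end{align*}
\end{lemma}
\begin{IEEEproof}
We code over $n$ blocks, at rates slightly below the bounds. Take $R'$ slightly above $I(U;Y_2^N|Q,S^N)$. Draw an i.i.d.\ word $Q^n$ for each $w_0$, and a list of $e^{nR'}$ i.i.d.\ words $U^n$ for each $(w_0,w_1)$. User~1 picks a word from the list at random and generates $V^n$ locally.

Each of the three information densities is a sum over blocks of stationary ergodic terms. After normalization it converges to the corresponding mutual information. Threshold decoding of $Q^n$ and then of $U^n$ therefore has vanishing error probability.

For secrecy we use the soft-covering lemma \cite{Hayashi,BL}. It states that if the normalized information density converges in probability to a constant below $R'$, then a random list of $e^{nR'}$ words reproduces the output law with vanishing expected variational distance. The observation of user~2 is thus close in variation, on average over the messages, to one that is independent of $W_1$. Since $H(W_1)=O(n)$, the leakage is $o(n)$.

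Finally, the average powers of the random code converge in probability to their means. An arbitrarily small fraction of silent symbols then enforces the power constraints.
\end{IEEEproof}

Take $N=1$, $Q\sim\CN(0,I_2)$, $U\sim\CN(0,1)$, and
\[
(X_1,X_2)^{\sf T}=K(T)^{1/2}Q+\bigl(\sqrt{b(T)}\,U,\,0\bigr)^{\sf T}.
\]
Lemma~\ref{lem:ach} gives $\Rc\subset\Cc_s$, and the encoders use only the current value of $T$.

\subsubsection*{Converse}

Fix $\gamma>1$ and $\Lambda={\rm diag}(\lambda_1,\lambda_2)\succeq0$. Put $\Omega=1+\hu(K+bJ)\hu^\dagger$ and
\[
\Lc_t(K,b):=\E[\log\Omega\,|\,T=t]+(\gamma-1)C(\alpha(t)b)-\gamma C(\beta(t)b)-{\rm tr}\,\Lambda(K+bJ).
\]
Let $\ell_\lambda(t)$ be the supremum of $\Lc_t$ over $K\succeq0$ and $b\ge0$, with $b=0$ if $t\notin\Ac$.

\emph{Step 1: A multi-letter bound.}
Consider a sequence of codes achieving $(R_0,R_1)$. Let $Q=(W_0,X_2^n)$ and $X_i=(X_{1,i},X_{2,i})^{\sf T}$. Fano's inequality and the secrecy condition give
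\begin{align*}
nR_0&\le I(Q;Y^n|\Sv)+o(n)=I(X^n;Y^n|\Sv)-I(X_1^n;Y^n|Q,\Sv)+o(n),\\
nR_1&\le I(W_1;Y^n|Q,\Sv)-I(W_1;Y_2^n|Q,\Sv)+o(n).
\end{align*}
Given $(Q,\Tv)$, the pair $(W_1,X_1^n)$ is independent of the fading. Once $X_2^n$ and the phases are removed, each receiver sees the channel \eqref{eq:par} with input $X_1^n$. By (A2), we may evaluate the terms conditioned on $Q$ with gains $\alpha F$ and $\beta F$, where $\alpha_i=\alpha(T_i)$ and $\beta_i=\beta(T_i)$.

Replacing $\beta_i$ by $\tilde\beta_i=\min(\alpha_i,\beta_i)$ can only reduce the information obtained by user~2. For $d'\le d$, the output $Y(d')$ is a degraded version of $Y(d)$, and so
\[
I(W_1;Y(d))-I(W_1;Y(d'))\le I(X_1^n;Y(d))-I(X_1^n;Y(d')).
\]
Let $I_*$ be the function in \eqref{eq:par} for the conditional law of $X_1^n$ given $(Q,\Tv)$. We obtain
\begin{align}
n(R_0+\gamma R_1)\le I(X^n;Y^n|\Sv)+\E\bigl[(\gamma-1)I_*(\alpha F)-\gamma I_*(\tilde\beta F)\bigr]+o(n).
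\label{eq:multi}
\end{align}

\emph{Step 2: Evaluation at a stationary point.}
In this step, until the final averaging, we fix a realization of $\Tv$ and condition on it. For each $i$, let $(K_i,b_i)$ satisfy \eqref{eq:kkt1} and \eqref{eq:kkt2} in state $T_i$, with $b_i=0$ if $T_i\notin\Ac$. Let $\Omega_i$ and $M_i$ be the corresponding quantities, and let $\eta_i\ge0$ be the $(1,1)$ entry of $M_i$.

Comparison with the output law $\prod_i\CN(0,\Omega_i)$ gives
\[
I(X^n;Y^n|\Sv)\le\sum_i\E\left[\log\Omega_i+\frac{1+|\hu_iX_i|^2}{\Omega_i}-1\right].
\]
The input $X_i$ is independent of $\hu_i$. By (A1), \eqref{eq:M} and $M_iK_i=0$,
\begin{align*}
\E\left[|\hu_iX_i|^2/\Omega_i\right]&=\E\bigl[X_i^\dagger(\Lambda-M_i)X_i\bigr],\\
\E\left[1/\Omega_i-1\right]&=-{\rm tr}\,\Lambda(K_i+b_iJ)+\eta_ib_i.
\end{align*}
Since $M_i\succeq0$ and $X_{2,i}$ is a function of $Q$, we also have $\E[X_i^\dagger M_iX_i]\ge\eta_i\E\,\Var(X_{1,i}|Q)$. Therefore
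\begin{align}
&I(X^n;Y^n|\Sv)-\sum_i\E[X_i^\dagger\Lambda X_i]\notag\\
&\qquad\le\sum_i\Bigl\{\E\log\Omega_i-{\rm tr}\,\Lambda(K_i+b_iJ)+\eta_i\bigl[b_i-\E\,\Var(X_{1,i}|Q)\bigr]\Bigr\}.
\label{eq:first}
\end{align}

Theorem~\ref{thm:ext} applies to $(\alpha,\tilde\beta)$ for each value of $Q$. Indeed, its hypothesis is \eqref{eq:kkt2} when $T_i\in\Ac$. Otherwise $b_i=0$ and $f_i'(0)=-\alpha_i\le\eta_i$. Thus
\begin{align}
\E\bigl[(\gamma-1)I_*(\alpha F)-\gamma I_*(\tilde\beta F)\bigr]\le\sum_i\Bigl\{f_i(b_i)-\eta_i\bigl[b_i-\E\,\Var(X_{1,i}|Q)\bigr]\Bigr\}.
\label{eq:second}
\end{align}
The right sides of \eqref{eq:first} and \eqref{eq:second} add up to $\sum_i\Lc_{T_i}(K_i,b_i)$. Averaging over $\Tv$ and using \eqref{eq:multi} and the power constraints, we find
\begin{align}
R_0+\gamma R_1\le\lambda_1P_1+\lambda_2P_2+\frac1n\sum_i\E\,\Lc_{T_i}(K_i,b_i)+o(1).
\label{eq:lag}
\end{align}

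If $\lambda_1,\lambda_2>0$, then $\Lc_t$ attains its supremum, since its positive terms grow only logarithmically. A maximizer satisfies the first-order conditions \eqref{eq:kkt1} and \eqref{eq:kkt2}. Hence
\begin{align}
R_0+\gamma R_1\le\inf_{\lambda_1,\lambda_2>0}\bigl[\lambda_1P_1+\lambda_2P_2+\E\,\ell_\lambda(T)\bigr].
\label{eq:dual}
\end{align}

\emph{Step 3: Absence of a duality gap.}
We claim that a weighted average of the rates of two allocations is attained or exceeded by one allocation that uses the averaged powers. Denote the weighted average by a bar. In each state of $\Ac$, choose $b^\circ$ such that $C(\alpha b^\circ)=\overline{C(\alpha b)}$. Outside $\Ac$, put $b^\circ=0$. By concavity $b^\circ\le\bar b$, so that $K^\circ=\bar K+(\bar b-b^\circ)J$ is a covariance matrix.

The allocation $(K^\circ,b^\circ)$ uses the averaged powers. Its common rate $\E\log\Omega-\E\,C(\alpha b^\circ)$ is at least the averaged one, by concavity of the logarithm. For the confidential rate we need $C(\beta b^\circ)\le\overline{C(\beta b)}$, which is trivial if $\beta b^\circ=0$. Otherwise $0<\beta C'(\beta b^\circ)<\alpha C'(\alpha b^\circ)$, and there is $\gamma^\circ>1$ for which $b^\circ$ is a stationary point of
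\[
b\mapsto(\gamma^\circ-1)C(\alpha b)-\gamma^\circ C(\beta b).
\]
By Theorem~\ref{thm:ext} with $L=1$, $\eta_1=0$ and Gaussian $X$, this point is a global maximum. Averaging the resulting inequality over the two allocations proves the claim.

It follows that $\Rc$ is convex. It also follows that $\Phi(P_1,P_2):=\max_{\Rc}(R_0+\gamma R_1)$ is concave, and it is clearly finite and nondecreasing. For a supergradient $\lambda\ge0$ of $\Phi$ at $(P_1,P_2)$,
\begin{align}
\Phi(P_1,P_2)-\lambda_1P_1-\lambda_2P_2=\sup_{(K,b)}\E\,\Lc_T(K,b)=\E\,\ell_\lambda(T),
\label{eq:nogap}
\end{align}
where the supremum is over all allocations of finite power. For the last equality, choose in each state the best admissible pair among the first $m$ elements of a countable dense set that starts with $(0,0)$, and let $m\to\infty$.

Since $\ell_\lambda$ is nonincreasing in $\lambda$, \eqref{eq:dual} and \eqref{eq:nogap} show that $R_0+\gamma R_1\le\max_\Rc(R_0+\gamma R_1)$ for every $\gamma>1$. By continuity the same holds for $\gamma=1$. Moving the power $b$ into $K_{11}$ shows that $\max_\Rc(R_0+R_1)=\max_\Rc R_0$, and so the bound holds for $0\le\gamma<1$ as well. The set $\Rc$ is compact, convex and closed under decreasing the rates. Hence $\Cc_s\subset\Rc$.

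\subsection{Proof of Theorem~\ref{thm:pow}}\label{app:pow}

Suppose that an allocation satisfies the stated conditions, and use it in \eqref{eq:lag}. The power terms cancel, because each multiplier vanishes unless its constraint is tight. The remaining bound is the weighted sum rate of the allocation itself, which is therefore optimal.

Conversely, let an allocation be optimal, and take $\lambda$ as in \eqref{eq:nogap}. Its value of $\E\,\Lc_T$ equals $\Phi(P_1,P_2)$ minus the weighted powers that it uses, and this value is at most $\E\,\ell_\lambda(T)$. By \eqref{eq:nogap}, each multiplier then vanishes unless its constraint is tight, and $\Lc_T(K,b)=\ell_\lambda(T)$ almost surely. The first-order conditions for this maximum are \eqref{eq:kkt1} and, on $\Ac$, \eqref{eq:kkt2}. Outside $\Ac$, the left side of \eqref{eq:kkt2} is nonpositive and $b=0$, so \eqref{eq:kkt2} holds there too.

\subsection{Proof of Theorem~\ref{thm:same}}\label{app:same}

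If the laws agree, then Theorem~\ref{thm:cap} applies. Suppose that they differ, and put $F_i=|H_i|^2$ and $F_i'=|H_i'|^2$. There are $N$ and $c\in[0,\infty)^N$ such that
\[
\Psi:=\E\log\Bigl(1+\sum_{i=1}^Nc_iF_i\Bigr)-\E\log\Bigl(1+\sum_{i=1}^Nc_iF_i'\Bigr)\ne0.
\]
Indeed, if $\Psi$ always vanished, we could replace $c$ by $tc$ and differentiate in $t$. The two sums would then have the same Stieltjes transform, and hence the same law, for every $c$. The joint Laplace transforms of $F$ and $F'$ would agree, which is a contradiction.

Take $\alpha=\beta=1$, for which \eqref{eq:cap} forces $R_1=0$. Ergodic Gaussian processes are weakly mixing \cite{CFS}, so the state is ergodic in blocks of length $N$. Let $X_2^N=0$, let $Q$ be constant, and put $v=(\sqrt{c_1},\dots,\sqrt{c_N})^{\sf T}$.
\begin{itemize}
\item If $\Psi>0$, take $X_1^N=vU$ with $U\sim\CN(0,1)$. The bound on $NR_1$ in Lemma~\ref{lem:ach} is $\Psi$.
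\item If $\Psi<0$, take $X_1^N=U+vV$ with $V\sim\CN(0,1)$ and $U\sim\CN(0,\|v\|^2I_N-vv^\dagger)$. Then
\[
I(U;Y^N|S^N)=NC(\|v\|^2)-\E\log\Bigl(1+\sum_ic_iF_i\Bigr),
\]
and the same formula holds at user~2 with $F'$ in place of $F$. The bound on $NR_1$ is $-\Psi$.
\end{itemize}
In either case, transmitting during a small fraction of the time meets the power constraint and achieves $R_1>0$.

\subsection{Proof of Theorem~\ref{thm:cop}}\label{app:cop}

Let $(K,b)$ attain the maximum with $b>0$, and let $F_1$ be exponential with mean one. For a threshold $y$, put $q=e^{-y}$ and
\[
c_0(s)=\E[\log(1+bsF_1)\,|\,F_1\le y],\qquad c_1(s)=\E[\log(1+bsF_1)\,|\,F_1>y].
\]
Let $R=c_0(\alpha)$. As $y\to\infty$, $R$ stays bounded and $c_1(\beta)\to\infty$. Fix $y$ such that
\begin{align}
c_1(\beta)-R>\gamma\log(\alpha/\beta).
\label{eq:y}
\end{align}

Consider a stationary binary Markov chain that equals one with probability $q$ and is redrawn from this law with probability $\epsilon>0$ at each step. Given the chain, draw the $F_i$ independently, from the exponential law conditioned on $F_i>y$ in state one and on $F_i\le y$ in state zero. Let $H_i$ have modulus $\sqrt{F_i}$ and an independent uniform phase. The process $H$ is mixing and has $\CN(0,1)$ marginals.

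We apply Lemma~\ref{lem:ach}. Let $Q$ consist of a common layer of $N$ independent $\CN(0,K)$ vectors, together with a table of $2^{\lceil NR/\log2\rceil}$ independent $\CN(0,bI_N)$ words. Let $U$ be a uniform index into the table. User~1 adds the selected word to its part of the common layer. The inputs are then i.i.d.\ Gaussian with covariance $K+bJ$, so that
\begin{align}
I(Q;Y^N|S^N)+I(U;Y^N|Q,S^N)=N\,\E\log\left(1+\frac{b|h_1|^2+\hu K\hu^\dagger}{\nu}\right).
\label{eq:sum}
\end{align}

Consider a receiver with mean gain $s$, in a block during which its chain stays in state $a$. Given $Q$ and the fading, its information about $U$ per symbol tends to $\min\{R,c_a(s)\}$ as $N\to\infty$. The upper bound follows from the size of the table and the Gaussian input law. For the lower bound, split the table into equal parts of any smaller rate and condition on the part that contains $U$. This cannot increase the information, and the random coding theorem and Fano's inequality apply to each part.

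The information about $U$ is bounded for fixed $N$, so blocks in which the chain changes state contribute nothing in the limit $\epsilon\to0$. Letting $\epsilon\to0$ and then $N\to\infty$ gives
\[
\frac1NI(U;Y^N|Q,S^N)\to R,\qquad\frac1NI(U;Y_2^N|Q,S^N)\to(1-q)c_0(\beta)+qR.
\]
We compare the resulting rates with those of $(K,b)$ in \eqref{eq:cap}. By \eqref{eq:sum}, the common rate increases by $q[c_1(\alpha)-R]$. The confidential rate decreases by $q[c_1(\alpha)-c_1(\beta)]$, which is at most $q\log(\alpha/\beta)$, and it remains positive. By \eqref{eq:y}, $R_0+\gamma R_1$ strictly increases for large $N$ and sufficiently small $\epsilon$.

\end{document}
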